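\documentclass[a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fzz}{{}_0F_0}
\newcommand{\Fzo}{{}_0F_1}
\renewcommand{\Re}{\operatorname{Re}}

\title{Zero times of squared Bessel particle systems and Wishart spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J60, 60B20; Secondary 60H10, 60K35, 33C67}
\keywords{Squared Bessel particle systems, hitting times, beta-Wishart ensembles, Gindikin set, Jack polynomials, Tracy--Widom laws}

\begin{document}

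\begin{abstract}
We determine the joint law of the successive times at which the particles of a squared Bessel particle system leave the positive half-line. The repulsion parameter $\kappa>0$ and the positive initial state are arbitrary. If each particle is removed when it reaches zero, the reciprocals of these times form a beta-Wishart ensemble with $\beta=\kappa$. The initial state is its inverse covariance, and the dimension parameter fixes its number $m$ of degrees of freedom. For $m$ outside the Gindikin set, the times realize the analytic continuation of the law of the $\lceil m\rceil$ largest eigenvalues, which is therefore a probability measure. In the signed system the particles pass through zero instead. We obtain their crossing times from a Wishart spectrum by an explicit interlacing recursion when $m$ is an integer or is large enough, and by analytic continuation otherwise. We also couple the crossing times with a Wishart spectrum, with an error bound independent of $\kappa$ and of the initial state. For many particles started from one point, the rescaled first crossing times converge to the spectrum of the stochastic Airy operator. In particular, the first zero time has Tracy--Widom fluctuations.
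\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the times at which squared Bessel particles reach zero. Fix $N\ge1$, $\kappa>0$ and $\delta\in\R$, and let $X_1\le\cdots\le X_N$ solve
\begin{equation}\label{eq:system}
dX_i=2\sqrt{|X_i|}\,dB_i+\kappa\Big(\delta+\sum_{j\ne i}\frac{|X_i|+|X_j|}{X_i-X_j}\Big)dt,\qquad i=1,\ldots,N,
\end{equation}
with an $N$-dimensional Brownian motion $B$. Lenczewska, Ma\l ecki and So\l tysiak \cite[Theorem~1]{LMS} proved that \eqref{eq:system} has a pathwise unique global strong solution from every ordered initial point. Its interaction terms are locally integrable, and its collision times form a Lebesgue-null set. We start it from
\[
0<x_1\le\cdots\le x_N
\]
and study the times
\[
T_k=\inf\{t\ge0:X_k(t)=0\},\qquad k=1,\ldots,N.
\]
The natural parameters for this question are
\begin{equation}\label{eq:parameters}
\theta=\frac\kappa2,\qquad m=N-1-\delta+\frac2\kappa,\qquad \nu=\theta m .
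\end{equation}
In the notation of \cite{LMS}, $\nu=1-d_A/2$, and our $T_1$ is called $T_0$.

For $N=1$ and $\nu>0$ the answer is classical. If $\gamma_\nu$ is a gamma variable of shape $\nu$, then
\begin{equation}\label{eq:getoor}
\frac1{2T_1}\overset{\rm law}=\frac{\gamma_\nu}{x_1};
\end{equation}
see Getoor \cite{Getoor} and G\"oing-Jaeschke and Yor \cite{GJY}. We show that \eqref{eq:getoor} extends to the whole interacting system, with the gamma variable replaced by the spectrum of a Wishart matrix.

\bigskip

For $\kappa=1,2$ and nonnegative particles, \eqref{eq:system} is the eigenvalue equation of the Wishart and Laguerre processes of Bru \cite{Bru} and of K\"onig and O'Connell \cite{KO}. There, random matrix laws describe the positions of the particles at a fixed time. The signed system was analysed for $\kappa=1$ by Graczyk and Ma\l ecki \cite{GM}, and the nonnegative system with weak repulsion by Jourdain and Kahn \cite{JK}.

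Earlier results on the distribution of the zero times concern $T_1$. Donati-Martin, Doumerc, Matsumoto and Yor \cite{DDMY} computed its law for real Wishart processes. Demni did the same for complex Laguerre processes \cite{Demni07} and for a range of type-$B$ radial Dunkl processes \cite{DemniRD,Demni08}. For arbitrary $\kappa$ and distinct initial positions, \cite[Theorems~2 and~3]{LMS} show that $T_1$ is finite exactly when $\nu>0$, and that its tail is then of order $t^{-N\nu}$. These papers do not give the law of the later times or a limit theorem as $N\to\infty$.

The ensembles which appear below were introduced for other purposes. For real and complex matrices their densities go back to James \cite{James}; see \cite{SH} for singular matrices. For general $\beta$ they were constructed by Dumitriu and Edelman \cite{DE} in the case of identity covariance, and by Forrester \cite{Forrester} and Dubbs, Edelman, Koev and Venkataramana \cite{DEKV} for general covariance. A Wishart eigenvalue is also known to occur as a random time in last passage percolation \cite{Johansson,BBP}. That identity concerns a lattice model with $\beta=2$, and we do not use it.

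\subsection{Wishart laws and main results}

For $y\in\R^n$, put
\[
|y|=\sum_iy_i,\qquad \Pi(y)=\prod_iy_i,\qquad \Delta(y)=\prod_{i<j}|y_i-y_j| .
\]
Let $C_\lambda$ be the Jack polynomials of index $1/\theta$, normalized by $\sum_{|\lambda|=k}C_\lambda(y)=|y|^k$. With $\one=(1,\ldots,1)\in\R^n$, set
\[
\Fzz(x,y)=\sum_{\ell(\lambda)\le n}\frac{C_\lambda(x)C_\lambda(y)}{|\lambda|!\,C_\lambda(\one)},\qquad
G_n(\mu)=\prod_{j=1}^n\frac{\Gamma(j\theta)}{\Gamma(\theta)}\,\Gamma\big(\mu-(j-1)\theta\big),
\]
where $\ell(\lambda)$ is the number of parts of $\lambda$. Empty products equal one.

The Gindikin set is $\mathcal G_n=\{0,1,\ldots,n-1\}\cup(n-1,\infty)$. For $m\in\mathcal G_n$, let $r=\min(n,\lceil m\rceil)$ and $r^*=n+m-r$, so that $\{r,r^*\}=\{n,m\}$. Given $x\in(0,\infty)^n$, the \emph{beta-Wishart law} $\W_{n,m}(x)$ is the measure on $\{w_1>\cdots>w_r>0\}$ with density
\begin{equation}\label{eq:wishart}
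\frac{\Pi(x)^{\theta m}}{G_r(\theta r^*)}\,\Fzz(-x,w)\,\Pi(w)^{\theta(r^*-r+1)-1}\Delta(w)^\kappa .
\end{equation}
Inside $\Fzz$, the vector $w$ is completed by $n-r$ zeros. That \eqref{eq:wishart} has mass one will also follow from our proof.

We begin with the \emph{removal system}. It follows \eqref{eq:system} until a particle reaches zero. That particle is deleted, the others continue as a system of $N-1$ particles with the same $\kappa$ and $\delta$, and the procedure is repeated. Let $\sigma_k$ be the time of the $k$-th removal. Thus $\sigma_1=T_1$.

\begin{theorem}[The removal times form a Wishart spectrum]\label{thm:wishart}
Let $\kappa>0$ and $m>0$. Almost surely, exactly $r=\min(N,\lceil m\rceil)$ particles are removed, and $\sigma_1<\cdots<\sigma_r$. If $m\in\mathcal G_N$, then
\[
\Big(\frac1{2\sigma_1},\ldots,\frac1{2\sigma_r}\Big)\quad\text{has law}\quad\W_{N,m}(x).
\]
\end{theorem}

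For $\kappa=1$ and integer $m$, let $Z$ be an $N\times m$ matrix of independent standard Gaussian variables. The theorem says that the removal times are distributed as the roots of
\begin{equation}\label{eq:pencil}
\det\big(\operatorname{diag}(x)-tZZ^*\big)=0 .
\end{equation}
For $\kappa=2$ the same holds with complex entries whose real and imaginary parts are standard Gaussian. We have not found the identity in the literature even in these two cases. For every $\kappa$ and $x=\one$, the reciprocal times form the beta-Laguerre ensemble, since $\Fzz(-\one,w)=e^{-|w|}$.

We return to the signed system. Put
\[
K=\#\{k\in\{1,\ldots,N\}:\delta<N+1-2k\}.
\]
By Lemma~\ref{lem:signed}, the particle $X_k$ with $k\le K$ never becomes positive again after $T_k$, and the particles with $k>K$ never become negative. We call $T_1<\cdots<T_K$ the \emph{crossing times}. A particle which has crossed still pushes the positive ones, so the later crossings are delayed. The next theorem describes this delay by a rule which does not involve $x$.

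\begin{theorem}[Joint law of the crossing times]\label{thm:crossing}
Let $k\le K$, and suppose that $m$ is an integer or that $m>N+k-2$. Define finite sets $S_1,\ldots,S_k$ as follows, writing $t_j=\min S_j$ and $R_j=S_j\setminus\{t_j\}$. The set $S_1$ consists of the points $1/(2w_i)$, where $w$ has law $\W_{N,m}(x)$. The set $S_{j+1}$ consists of the real solutions $t$ of
\begin{equation}\label{eq:recursion}
\sum_{s\in R_j}\gamma_{j,s}\,\frac{s-t_j}{t-s}=\gamma_{j,0}.
\end{equation}
At each step, $\gamma_{j,s}$ and $\gamma_{j,0}$ are new independent gamma variables of shapes $\theta$ and $\theta(m-2j+1-\#R_j)$, where shape zero means the constant zero. Then
\[
(T_1,\ldots,T_k)\overset{\rm law}=(t_1,\ldots,t_k).
\]
\end{theorem}

The theorem gives all the crossing times whenever $K=N$, that is, for $\delta<1-N$. It also gives all of them for $\kappa=1,2$ and every integer $\delta$. For the remaining parameters, both laws are determined by analytic continuation. We regard $\delta$ as a function of $m$ through \eqref{eq:parameters}.

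\begin{theorem}[Continuation beyond the Gindikin set]\label{thm:continuation}
Fix $N$, $\kappa$, $x$, an index $k\le N$ and a bounded Borel function $F$. The function $m\mapsto\E F(\sigma_1,\ldots,\sigma_k)$, $m>k-1$, extends holomorphically to $\Re m>k-1$. The function $m\mapsto\E F(T_1,\ldots,T_k)$, considered on the half-line where $k\le K$, extends holomorphically to $\Re m>2k-2$.

Consequently, the joint law of the $k$ largest points of $\W_{N,m}(x)$, continued analytically from $m>N-1$, is a probability measure for every real $m>k-1$.
\end{theorem}

The last assertion is a statement about random matrices alone. By Gindikin's theorem \cite{Gindikin}, the continuation of the full Wishart distribution is positive only for $m\in\mathcal G_N$; see \cite{GMM} for a proof by stochastic differential equations. Theorem~\ref{thm:continuation} shows that this obstruction does not affect the $\lceil m\rceil$ largest eigenvalues.

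For limit theorems we use a coupling which requires no arithmetic condition on $\delta$.

\begin{theorem}[Wishart approximation of the crossing times]\label{thm:coupling}
Let $m>0$ and $M=\lceil m\rceil$. On the probability space of $B$ there is a vector $w$ with law $\W_{N,M}(x)$ such that, for every $k\le N$ with $2k<N-\delta$,
\[
2w_kT_k\ge1\quad\text{a.s.},\qquad \E\log(2w_kT_k)\le\frac{k^2}{N-\delta-2k}.
\]
\end{theorem}

When $N-\delta$ is of order $N$ and $k$ is fixed, the relative error is $O(N^{-1})$. This is smaller than the scale $N^{-2/3}$ of edge fluctuations. Let $\Lambda_0<\Lambda_1<\cdots$ be the eigenvalues of the stochastic Airy operator $-\frac{d^2}{du^2}+u+\frac2{\sqrt\kappa}b'(u)$ on the half-line with Dirichlet boundary condition, where $b'$ is white noise \cite{RRV}.

\begin{cor}[Airy limit]\label{cor:airy}
Let $\kappa>0$, start all particles from $1$, and let $\delta=\delta_N$ satisfy $(N-\delta_N)/N\to c\in(0,\infty)$. For every fixed $k$, as $N\to\infty$,
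\[
c^{1/6}(1+\sqrt c)^{2/3}N^{2/3}\Big(\kappa\big(\sqrt N+\sqrt{N-\delta_N}\big)^2\,T_j-1\Big)_{j=1}^k
\ \Longrightarrow\ (\Lambda_0,\ldots,\Lambda_{k-1}).
\]
\end{cor}

The variable $-\Lambda_0$ has the Tracy--Widom law of index $\kappa$. The corollary includes every fixed $\delta$, and it includes the range $\kappa<1$ in which the particles collide. For $\kappa=1,2$, Theorem~\ref{thm:coupling} transfers in the same way the edge theorems for general covariance \cite{ElKaroui,LS} and the spiked transition \cite{BBP,BV}, when $\operatorname{diag}(x)^{-1}$ satisfies their assumptions. We do not obtain the local statistics of the crossing times $T_k$ with $k$ of order $N$.

Our last result replaces the two-sided estimate of \cite[Theorem~3]{LMS} by an asymptotic equivalent, and extends it to every crossing.

\begin{theorem}[Exact tails]\label{thm:tails}
Let $m>0$ and $1\le k\le\max(1,K)$. There is $c_k(x)\in(0,\infty)$ such that
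\[
\PP(T_k>t)\sim c_k(x)\,t^{-p_k}\quad(t\to\infty),\qquad p_k=\theta(N-k+1)(m-2k+2).
\]
For $k=1$,
\[
c_1(x)=\prod_{j=1}^N\frac{\Gamma(1+(j-1)\theta)}{\Gamma(1+\nu+(j-1)\theta)}\Big(\frac{x_j}2\Big)^\nu .
\]
\end{theorem}

Section~\ref{sec:first} computes the joint law of the first zero time and the positions of the other particles. Section~\ref{sec:removal} iterates this law and proves Theorem~\ref{thm:wishart}. Section~\ref{sec:signed} treats the signed system and proves Theorems~\ref{thm:crossing}, \ref{thm:continuation} and~\ref{thm:tails}. The coupling and the Airy limit are in Section~\ref{sec:coupling}.

\section{The first zero}\label{sec:first}

In this section there are $n\ge1$ particles. We write
\[
\mathcal C_n^+=\{0<y_1\le\cdots\le y_n\},\qquad q_n=1+\theta(n-1).
\]
We fix $\nu>0$ and put $\mu=\nu+q_n$. On the positive orthant, define
\begin{equation}\label{eq:generators}
\begin{split}
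\mathcal L^\pm f&=\sum_i\Big(2y_i\partial_i^2+(2\pm2\nu)\partial_i+2\kappa\sum_{j\ne i}\frac{y_i}{y_i-y_j}\partial_i\Big)f\\
&=\frac2{\Delta^\kappa}\sum_i\partial_i\big(\Delta^\kappa y_i\partial_if\big)\pm2\nu\sum_i\partial_if .
\end{split}
\end{equation}
Before the first zero, $\mathcal L^\pm$ is the generator of \eqref{eq:system} with $\kappa(\delta-n+1)=2\pm2\nu$. We denote the two laws by $\PP_x^\pm$. The law of interest is $\PP^-_x$, and $\PP_x^+$ is auxiliary.

\subsection{Jack series and the transition density}

We collect the facts needed about Jack polynomials. They are nonnegative on $[0,\infty)^n$. They are also stable: $C_\lambda(0,y)=C_\lambda(y)$, and $C_\lambda$ vanishes when it has fewer than $\ell(\lambda)$ nonzero arguments. The function $\Fzz$ is the Dunkl--Bessel function of type $A$. It is entire, it is positive for real arguments, and
\begin{equation}\label{eq:shift}
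\Fzz(x,y+u\one)=e^{u|x|}\,\Fzz(x,y),\qquad
\big|\Fzz(-z,y)\big|\le\exp\big(-|y|\min_i\Re z_i\big),
\end{equation}
where the inequality holds for $y\in[0,\infty)^n$; see \cite[Section~2]{BR}.

Let $[a]_\lambda=\prod_j(a-(j-1)\theta)_{\lambda_j}$. For $a>\theta(n-1)$ and $z\in(0,\infty)^n$,
\begin{equation}\label{eq:laplace}
\int_{\mathcal C_n^+}\Fzz(-z,y)\,C_\lambda(y)\,\Pi(y)^{a-q_n}\Delta(y)^\kappa\,dy
=G_n(a)\,[a]_\lambda\,\Pi(z)^{-a}\,C_\lambda(1/z).
\end{equation}
Here $1/z$ is taken coordinatewise. This formula was conjectured by Macdonald and appears in the work of Baker and Forrester \cite{BF}. A complete proof is given by Brennecken and R\"osler \cite[Section~3]{BR}. They also prove that, for every $a\in\mathbb C$,
\begin{equation}\label{eq:dunkl}
C_\lambda(-\mathcal T)\,\Pi(z)^{-a}=[a]_\lambda\,\Pi(z)^{-a}\,C_\lambda(1/z),
\end{equation}
where $\mathcal T$ is the vector of type-$A$ Dunkl operators with multiplicity $\theta$. These operators satisfy $C_\lambda(-\mathcal T_z)\,\Fzz(-z,y)=C_\lambda(y)\,\Fzz(-z,y)$.

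Finally, set
\[
\Fzo(\mu;x,y)=\sum_{\ell(\lambda)\le n}\frac{C_\lambda(x)C_\lambda(y)}{[\mu]_\lambda\,|\lambda|!\,C_\lambda(\one)},\qquad
g_t(x,y)=(2t)^{-n\mu}e^{-(|x|+|y|)/2t}\,\Fzo\Big(\mu;\frac x{2t},\frac y{2t}\Big).
\]
The function $g$ is smooth for $t>0$ and $y\in\R^n$, and $\partial_tg=\mathcal L^+_yg$. Under $\PP^+_x$, the density of $X(t)$ on $\mathcal C_n^+$ is
\begin{equation}\label{eq:transition}
G_n(\mu)^{-1}g_t(x,y)\,\Pi(y)^\nu\Delta(y)^\kappa .
\end{equation}
This is the type-$B$ radial Dunkl heat kernel with multiplicities $\nu+\frac12$ and $\theta$, written in squared coordinates; see \cite{BF,Rosler,DemniRD}. Collisions do not affect the identification. Indeed, both the law of $X(t)$ and the kernel give a symmetric polynomial $P$ the mean $e^{t\mathcal L^+}P(x)$. These means determine the law, because $|X(t)|$ has an exponential moment.

\subsection{The killed system}

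The two signs in \eqref{eq:generators} are related by a Doob transform. This is the method used for the first zero time in \cite{DDMY,Demni07,DemniRD}. It applies to every $\kappa>0$ and $\nu>0$.

\begin{lemma}[Killed density and survival probability]\label{lem:killed}
Let $x\in\mathcal C_n^+$. Then
\begin{equation}\label{eq:killed}
\PP^-_x\big(X(t)\in dy,\ T_1>t\big)=\frac{\Pi(x)^\nu}{G_n(\mu)}\,g_t(x,y)\,\Delta(y)^\kappa\,dy
\end{equation}
and
\begin{equation}\label{eq:survival}
\PP_x^-(T_1>t)=\frac{G_n(q_n)}{G_n(\mu)}\,\Pi\Big(\frac x{2t}\Big)^\nu H\Big(\frac x{2t}\Big),\qquad
H(z)=e^{-|z|}\sum_{\ell(\lambda)\le n}\frac{[q_n]_\lambda}{[\mu]_\lambda}\frac{C_\lambda(z)}{|\lambda|!}.
\end{equation}
Moreover, $0<H\le1$ on $[0,\infty)^n$ and $H(0)=1$. In particular, $T_1<\infty$ almost surely.
\end{lemma}

\begin{proof}
Under $\PP^+_x$, the interactions in \eqref{eq:generators} cancel in It\^o's formula for $\log\Pi(X)$. Before $T_1$ we obtain
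\[
L_t:=\Big(\frac{\Pi(x)}{\Pi(X(t))}\Big)^\nu
=\exp\Big(-2\nu\sum_i\int_0^t\frac{dB_i}{\sqrt{X_i}}-2\nu^2\sum_i\int_0^t\frac{ds}{X_i}\Big).
\]
A positive local martingale cannot tend to infinity, so $T_1=\infty$ under $\PP^+_x$.

Let $\tau_\varepsilon=\inf\{t:X_1(t)\le\varepsilon\}$. The integrands are bounded up to $\tau_\varepsilon$, so we may change the measure by $L_{t\wedge\tau_\varepsilon}$. This adds the drift $-4\nu$ to each coordinate up to that time. The uniqueness argument of \cite[Lemma~3]{LMS} applies up to a stopping time. Hence, for Borel $f\ge0$,
\[
\E_x^-[f(X(t));\,\tau_\varepsilon>t]=\E_x^+[f(X(t))L_t;\,\tau_\varepsilon>t].
\]
Let $\varepsilon\downarrow0$ and use \eqref{eq:transition}. This gives \eqref{eq:killed}.

We integrate \eqref{eq:killed} term by term, using \eqref{eq:laplace} with $a=q_n$ and $z=\one/(2t)$. The result is \eqref{eq:survival}. The bounds on $H$ follow from $0<[q_n]_\lambda\le[\mu]_\lambda$ and $\sum_\lambda C_\lambda(z)/|\lambda|!=e^{|z|}$.
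\end{proof}

\subsection{The configuration at the first zero}

To continue after $T_1$, we need the positions of the other particles at that time. Their joint law with $T_1$ is the flux of \eqref{eq:killed} through the face $y_1=0$.

\begin{proposition}[First-passage kernel]\label{prop:kernel}
Let $x\in\mathcal C_n^+$. Under $\PP_x^-$, the vector $(T_1,X_2(T_1),\ldots,X_n(T_1))$ has the density
\begin{equation}\label{eq:kernel}
\pi_{n,\nu}(x;t,y)=\frac{2\nu\,\Pi(x)^\nu}{G_n(\mu)}\,g_t\big(x,(0,y)\big)\,\Pi(y)^\kappa\Delta(y)^\kappa,
\qquad t>0,\quad y\in\mathcal C_{n-1}^+ .
\end{equation}
In particular, exactly one particle is at zero at time $T_1$, and the others are distinct.
\end{proposition}

\begin{proof}
Let $f\in C_c^\infty((0,\infty)\times\R^n)$ be symmetric in the space variables. The quotients $(y_i\partial_if-y_j\partial_jf)/(y_i-y_j)$ extend smoothly across the diagonals, so $\mathcal L^-f$ is bounded. Write $g=g_t(x,y)$. It\^o's formula, optional stopping and \eqref{eq:killed} give
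\begin{equation}\label{eq:dynkin}
\E_x^-f\big(T_1,X(T_1)\big)=\frac{\Pi(x)^\nu}{n!\,G_n(\mu)}\int_0^\infty\!\!\int_{(0,\infty)^n}(\partial_tf+\mathcal L^-f)\,g\,\Delta^\kappa\,dy\,dt .
\end{equation}

The weight $\Delta^\kappa$ is absolutely continuous on coordinate lines, and its gradient is locally integrable because $\kappa>0$. We can therefore integrate by parts over the whole orthant, with no terms on the diagonals. Use the second form in \eqref{eq:generators}. Its second-order part is symmetric, and the factor $y_i$ removes its boundary terms. For the first-order part, $\sum_i\partial_i\Delta^\kappa=0$. Thus
\[
\int(\mathcal L^-f)\,g\,\Delta^\kappa\,dy=\int f\,(\mathcal L^+g)\,\Delta^\kappa\,dy+2\nu\sum_{i=1}^n\int_{\{y_i=0\}}f\,g\,\Delta^\kappa .
\]
Since $\partial_tg=\mathcal L^+g$, the first term on the right cancels the term with $\partial_tf$ in \eqref{eq:dynkin}. The $n$ faces consist of $n!$ copies of $\{0\}\times\mathcal C_{n-1}^+$, and $\Delta(0,y)=\Pi(y)\Delta(y)$. We conclude that
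\[
\E_x^-f\big(T_1,X(T_1)\big)=\int_0^\infty\!\!\int_{\mathcal C_{n-1}^+}f\big(t,(0,y)\big)\,\pi_{n,\nu}(x;t,y)\,dy\,dt .
\]
Such functions $f$ determine a finite measure on the product of $(0,\infty)$ and the closed ordered chamber. Since $0<T_1<\infty$, the proof is complete.
\end{proof}

\section{The removal times}\label{sec:removal}

\subsection{Systems with a schedule}

It will be useful to let the dimension parameter change at each removal. A \emph{schedule} is a sequence $(\delta_0,\ldots,\delta_{N-1})$ of real numbers. The associated system $Y$ starts from $x$ at time $\rho_0=0$. At the $k$-th removal time $\rho_k$, the particles $Y_{k+1},\ldots,Y_N$ are present. They follow \eqref{eq:system} with $N-k$ particles and parameter $\delta_k$, driven by $B_{k+1},\ldots,B_N$, until the first zero $\rho_{k+1}$ of $Y_{k+1}$.

The value of $\nu$ during this stage is
\begin{equation}\label{eq:nuk}
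\nu_k=1+\theta(N-k-1-\delta_k).
\end{equation}
If $\nu_k>0$, Proposition~\ref{prop:kernel} shows that $\rho_{k+1}$ is finite and that the remaining particles are positive and distinct. So the construction can be repeated. Given the past at $\rho_k$, the duration of the stage and its final configuration have density $\pi_{N-k,\nu_k}(Y(\rho_k);\cdot,\cdot)$.

All our schedules have $\nu_0>0$. If a later stage has $\nu_k\le0$, it never ends, by \cite[Theorem~2(i)]{LMS} or by the classical result for one particle. The remaining removal times are then infinite.

The removal system has the constant schedule $\delta_k=\delta$. For it, $\nu_k=\theta(m-k)$.

\subsection{Proof of the Wishart identity}

Each removal lowers both $N$ and $m$ by one. This makes the power of $\Pi(y)$ in the induction step equal to the one required by \eqref{eq:laplace} with $a=\mu$. The factor $[\mu]_\lambda$ then cancels, and the series $\Fzo$ becomes $\Fzz$.

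\begin{proof}[Proof of Theorem~\ref{thm:wishart}]
The stage after $k<N$ removals ends exactly when $m>k$. This proves the first assertion.

We prove the second by induction on the number $n$ of particles. It is trivial when $n=0$ or $m=0$, since then $r=0$. Let $n\ge1$ and $0<m\in\mathcal G_n$. Put
\[
a=\theta(r^*-r+1)-1,\qquad \mu=\nu+q_n=1+\theta(r+r^*-1).
\]
These numbers satisfy
\begin{equation}\label{eq:mu-a}
\mu-a=\kappa(r-1)+2 .
\end{equation}

Let $u=1/(2\sigma_1)$, and let $y$ be the configuration left at $\sigma_1$. By Proposition~\ref{prop:kernel} and stability of the Jack polynomials, $(u,y)$ has density
\begin{equation}\label{eq:uy}
\frac{\nu\,\Pi(x)^\nu}{G_n(\mu)}\,u^{n\mu-2}e^{-u|x|-u|y|}\,\Pi(y)^\kappa\Delta(y)^\kappa
\sum_{\ell(\lambda)\le n-1}\frac{C_\lambda(x)\,C_\lambda(u^2y)}{[\mu]_\lambda\,|\lambda|!\,C_\lambda(\one)},
\end{equation}
where $\one\in\R^n$. Put $v_j=1/(2(\sigma_j-\sigma_1))$ for $2\le j\le r$. By the induction hypothesis, the conditional density of $v$ given $(u,y)$ is
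\begin{equation}\label{eq:v}
\frac{\Pi(y)^{\nu-\theta}}{G_{r-1}(\theta(r^*-1))}\,\Fzz(-y,v)\,\Pi(v)^a\Delta(v)^\kappa .
\end{equation}
Set $v_j=0$ for $r<j\le n$, and let $z_j=u+v_j$ for $2\le j\le n$. The products $\Pi(v)$ and $\Delta(v)$ still refer to $v_2,\ldots,v_r$. By \eqref{eq:shift},
\[
e^{-u|y|}\,\Fzz(-y,v)=\Fzz(-z,y).
\]

Multiply \eqref{eq:uy} by \eqref{eq:v}. The power of $\Pi(y)$ is $\nu+\theta=\mu-q_{n-1}$. All terms are nonnegative, so we may integrate in $y$ term by term, using \eqref{eq:laplace} in $n-1$ variables with parameter $\mu$. The density of $(u,v)$ is therefore
\begin{equation}\label{eq:uv}
A\,\Pi(x)^\nu\,e^{-u|x|}\,\Fzz\big(x,(0,u^2/z)\big)\;u^{n\mu-2}\,\Pi(z)^{-\mu}\,\Pi(v)^a\Delta(v)^\kappa ,
\end{equation}
where
\[
\frac1A=\frac{G_n(\mu)}{\nu\,G_{n-1}(\mu)}\,G_{r-1}\big(\theta(r^*-1)\big)
=\frac{\Gamma(\theta n)\Gamma(\theta m)}{\Gamma(\theta)}\,G_{r-1}\big(\theta(r^*-1)\big)=G_r(\theta r^*).
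\]
The last equality uses $\{r,r^*\}=\{n,m\}$.

Now pass to $w_j=1/(2\sigma_j)$, with $w_1=u$ and $w_j=0$ for $j>r$. For $2\le j\le n$,
\[
v_j=\frac{uw_j}{u-w_j},\qquad z_j=\frac{u^2}{u-w_j}.
\]
Hence $(0,u^2/z)=u\one-w$, and \eqref{eq:shift} gives
\[
e^{-u|x|}\,\Fzz\big(x,(0,u^2/z)\big)=\Fzz(-x,w).
\]
For $2\le i,j\le r$ we also have
\[
v_i-v_j=\frac{u^2(w_i-w_j)}{(u-w_i)(u-w_j)},\qquad \frac{\partial v_j}{\partial w_j}=\frac{u^2}{(u-w_j)^2}.
\]
The other factors of \eqref{eq:uv}, multiplied by the Jacobian, give $\Delta(w_2,\ldots,w_r)^\kappa\prod_{j=2}^rw_j^a$ times powers of $u-w_j$ and of $u$. By \eqref{eq:mu-a}, the power of $u-w_j$, for $2\le j\le r$, is
\[
\mu-a-\kappa(r-2)-2=\kappa .
\]
Since $z_j=u$ for $j>r$, the power of $u$ is
\[
n\mu-2-\mu(n-r)-2\mu(r-1)+(r-1)\big(a+\kappa(r-2)+2\big)=\mu-2-\kappa(r-1)=a .
\]
Thus $(w_1,\ldots,w_r)$ has density \eqref{eq:wishart}.
\end{proof}

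\begin{rem}[The sum of the reciprocal times]
By \eqref{eq:shift}, multiplication by $e^{-s|w|}$ replaces $\Fzz(-x,w)$ by $\Fzz(-x-s\one,w)$. Hence, for $m\in\mathcal G_N$ and $s\ge0$,
\[
\E\exp\Big(-s\sum_k\frac1{2\sigma_k}\Big)=\prod_i(1+s/x_i)^{-\nu}.
\]
By \eqref{eq:getoor}, the sum has the same law as for $N$ independent squared Bessel processes of dimension $2-2\nu$.
\end{rem}

\section{Crossing times of the signed system}\label{sec:signed}

\subsection{The positive particles}

A nonpositive particle adds exactly $\kappa$ to the drift of each positive one. The positive particles of the signed system therefore follow a schedule, provided that no particle comes back. We check this with the argument of \cite[Lemma~4]{LMS}, applied to a part of the system.

\begin{lemma}[Reduction to a schedule]\label{lem:signed}
Almost surely, $X_k(t)\le0$ for all $k\le K$ and $t\ge T_k$, and $X_k(t)\ge0$ for all $k>K$ and $t\ge0$. The times $T_1,\ldots,T_K$ are finite and are the first $K$ removal times for the schedule $\delta_k=\delta+k$. For this schedule, $\nu_k=\theta(m-2k)$.
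\end{lemma}

\begin{proof}
The local times of the coordinates at zero vanish \cite[Lemma~2]{LMS}. Fix $k\le K$ and apply Tanaka's formula to $U=\sum_{i\le k}X_i^+$. Suppose that the positive particles among the first $k$ are $X_j,\ldots,X_k$. Their mutual interactions cancel. For each of them, the $j-1$ nonpositive particles contribute $1$ each, and the last $N-k$ particles contribute at most $-1$ each. The drift of $U$ is thus at most
\[
\kappa(k-j+1)(\delta+j-1-N+k)\le\kappa(k-j+1)(\delta+2k-1-N)\le0 .
\]
So $U$ is a nonnegative local supermartingale. It vanishes at $T_k$, and hence at all later times.

If $K<N$, apply the same reasoning to $\sum_{i>K}X_i^-$, which starts from zero. When the negative particles in this group are $X_{K+1},\ldots,X_j$, its drift is at most $-\kappa(j-K)(\delta+K-N+j)$. This is nonpositive because $\delta\ge N-1-2K$.

Now argue by induction on $k<K$. On $[T_k,T_{k+1})$, with $T_0=0$, the first $k$ particles are nonpositive and the others are positive. The latter therefore solve \eqref{eq:system} with $N-k$ particles and parameter $\delta+k$. Pathwise uniqueness identifies them with the scheduled system. By \eqref{eq:nuk}, $\nu_k=\theta(m-2k)>1$. Proposition~\ref{prop:kernel} then shows that $T_{k+1}$ is finite and that $X_{k+2},\ldots,X_N$ are positive at that time.
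\end{proof}

\subsection{Removing one degree of freedom}

A crossing lowers $m$ by two, while a removal lowers it by one. We make up the difference on the Wishart side. For matrices, deleting a column of $Z$ in \eqref{eq:pencil} acts on the spectrum by a kernel which does not depend on $x$. For general $\kappa$ this is the interlacing kernel of Dixon and Anderson; see \cite{Anderson} and its use in \cite{FR}.

We need its action on Jack polynomials \cite[Section~6]{OO}. Let $L\ge1$ be an integer, let $a\in\R^L$, and let $\gamma_1,\ldots,\gamma_L$ be independent gamma variables of shape $\theta$. If $a'$ is the vector of the $L-1$ zeros of $\sum_i\gamma_i\prod_{j\ne i}(z-a_j)$, then
\begin{equation}\label{eq:OO}
\E\,C_\lambda(a')=\frac{[\theta(L-1)]_\lambda}{[\theta L]_\lambda}\,C_\lambda(a),\qquad \ell(\lambda)\le L .
\end{equation}
By continuity, the coordinates of $a$ need not be distinct.

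\begin{lemma}[Interlacing step]\label{lem:corner}
Let $n\ge1$, and let $m$ be a positive integer or a real number greater than $n$. Let $w=(w_1,\ldots,w_r)$ have law $\W_{n,m}(y)$. Independently, take independent gamma variables $\gamma_1,\ldots,\gamma_r$ of shape $\theta$ and $\gamma_0$ of shape $\theta(m-r)$. Let $w'_1>w'_2>\cdots$ be the solutions of
\begin{equation}\label{eq:secular}
\frac{\gamma_0}z+\sum_{i=1}^r\frac{\gamma_i}{z-w_i}=0 .
\end{equation}
Then $w'$ has law $\W_{n,m-1}(y)$. If $k\le r$ and $m-k>2/\kappa$, then
\begin{equation}\label{eq:log-step}
0\le\E\log\frac{w_k}{w'_k}\le\frac k{m-k-2/\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
We first compute the Jack moments of $\W_{n,m}(y)$ for any $m\in\mathcal G_n$. Write this law as $\Pi(y)^{\theta m}\,\Fzz(-y,w)\,\eta(dw)$, where $\eta$ does not depend on $y$. It has mass one by Theorem~\ref{thm:wishart}, so
\[
\int\Fzz(-y,w)\,\eta(dw)=\Pi(y)^{-\theta m},\qquad y\in(0,\infty)^n .
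\]
By \eqref{eq:shift}, the integral converges locally uniformly for complex $y$ with positive real parts. We may therefore apply $C_\lambda(-\mathcal T_y)$ under the integral sign. Formula \eqref{eq:dunkl} gives
\begin{equation}\label{eq:moments}
\int C_\lambda\,d\W_{n,m}(y)=[\theta m]_\lambda\,C_\lambda(1/y).
\end{equation}

Next we claim that, for $\ell(\lambda)\le r$,
\begin{equation}\label{eq:corner-moments}
\E[C_\lambda(w')\mid w]=\frac{[\theta(m-1)]_\lambda}{[\theta m]_\lambda}\,C_\lambda(w).
\end{equation}
For integer $m$, this is \eqref{eq:OO} with $L=m$ and $a=(w,0,\ldots,0)$. For fixed $r$ and $w$, and real $m>r$, the variable $C_\lambda(w')$ is a polynomial in the Dirichlet variables $\gamma_i/(\gamma_0+\cdots+\gamma_r)$. Their moments are rational in $m$. So both sides of \eqref{eq:corner-moments} are rational in $m$, and the identity extends from the integers.

Combining \eqref{eq:moments} and \eqref{eq:corner-moments} gives $\E\,C_\lambda(w')=[\theta(m-1)]_\lambda C_\lambda(1/y)$. This also holds for $r<\ell(\lambda)\le n$, since then $m=r$ and both sides vanish. Hence $w'$ and $\W_{n,m-1}(y)$ give the same mean to every symmetric polynomial. The latter law has an exponential moment by \eqref{eq:shift}, so the two laws agree.

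For the estimate, put $U=\gamma_1+\cdots+\gamma_k$ and $V=\gamma_0+\sum_{i>k}\gamma_i$. The root $z=w'_k$ lies in $(w_{k+1},w_k)$, where $w_{r+1}=0$. By \eqref{eq:secular},
\[
\frac U{w_k-z}\ge\sum_{1\le i\le k}\frac{\gamma_i}{w_i-z}=\frac{\gamma_0}z+\sum_{i>k}\frac{\gamma_i}{z-w_i}\ge\frac Vz .
\]
Thus $0\le\log(w_k/w_k')\le U/V$. The variables $U$ and $V$ are independent gamma variables of shapes $\theta k$ and $\theta(m-k)$. So $\E[U/V]=\theta k/(\theta(m-k)-1)$, which is the bound in \eqref{eq:log-step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
We use induction on $k$, for all $N$, $\delta$ and $x$ together. The case $k=1$ follows from Theorem~\ref{thm:wishart}, because $T_1=\sigma_1$.

Let $k\ge2$. By Theorem~\ref{thm:wishart}, we can take $S_1$ to be the set of removal times, so that $t_1=T_1$. Let $y$ be the configuration left at $T_1$, and condition on $(T_1,y)$. The points $v_s=1/(2(s-t_1))$, $s\in R_1$, then have law $\W_{N-1,m-1}(y)$. For $z=1/(2(t-t_1))$ we have
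\[
\frac z{z-v_s}=\frac{s-t_1}{s-t}.
\]
Thus \eqref{eq:recursion} with $j=1$ is equation \eqref{eq:secular} for these points. Since $m-1$ is a positive integer or exceeds $N-1$, Lemma~\ref{lem:corner} applies. It shows that the points $1/(2(s-t_1))$, $s\in S_2$, have law $\W_{N-1,m-2}(y)$.

The recursion commutes with translations of time. Its remaining steps are those prescribed for $N-1$ particles with parameters $\delta+1$ and $m-2$. These parameters satisfy the assumptions of the theorem with $k-1$ in place of $k$. By induction, $(t_2-t_1,\ldots,t_k-t_1)$ has the conditional law of the first $k-1$ crossing times of that system, started from $y$. By Lemma~\ref{lem:signed}, this is the conditional law of $(T_2-T_1,\ldots,T_k-T_1)$.
\end{proof}

\subsection{Analytic continuation}

The kernel \eqref{eq:kernel} is a probability density for every $\nu>0$, with no Gindikin condition. To prove Theorem~\ref{thm:continuation}, it is enough to control it for complex $\nu$.

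\begin{proof}[Proof of Theorem~\ref{thm:continuation}]
Let $\Re\nu>0$ and $\mu=\nu+q_n$. For $\ell(\lambda)\le n$, every factor of $[\mu]_\lambda$ has positive real part, so its modulus is at least the corresponding factor of $[\Re\mu]_\lambda$. Hence \eqref{eq:kernel} is holomorphic in $\nu$, and
\begin{equation}\label{eq:domination}
\big|\pi_{n,\nu}(x;t,y)\big|\le\left|\frac{\nu\,G_n(\Re\mu)}{(\Re\nu)\,G_n(\mu)}\right|\,\pi_{n,\Re\nu}(x;t,y).
\end{equation}
The prefactor is continuous in $\nu$ and does not depend on $x$, $t$ or $y$.

Let $e=1$ for the removal times and $e=2$ for the crossing times. By Section~\ref{sec:removal} and Lemma~\ref{lem:signed}, the expectation in question equals
\[
\int F(s_1,s_1+s_2,\ldots,s_1+\cdots+s_k)\prod_{j=0}^{k-1}\pi_{N-j,\,\theta(m-ej)}\big(y^{j};s_{j+1},y^{j+1}\big)\,ds_{j+1}\,dy^{j+1},
\]
with $y^0=x$. The integrand is holomorphic for $\Re m>e(k-1)$. By \eqref{eq:domination}, its $L^1$ norm is locally bounded there. Cauchy's formula and Fubini's theorem show that the integral is holomorphic.

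For $m>N-1$, Theorem~\ref{thm:wishart} identifies $(1/(2\sigma_j))_{j\le k}$ with the $k$ largest points of $\W_{N,m}(x)$. The last assertion follows from uniqueness of analytic continuation.
\end{proof}

\subsection{Tails of the crossing times}

The exponents $p_k$ decrease strictly. A large value of $T_k$ therefore comes from the last stage, whose duration is described by Lemma~\ref{lem:killed}.

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
The case $k=1$ follows from \eqref{eq:survival}. Let $2\le k\le K$, and assume the result for $k-1$. Write $\tau=T_{k-1}$ and $p=p_k$. Since $p<p_{k-1}$, we have $\E\tau^p<\infty$ and $\PP(\tau>t)=o(t^{-p})$.

Up to $\tau$, the sum $\Sigma=\sum_iX_i^+$ has bounded drift and quadratic variation $4\Sigma\,dt$. Let $\Sigma^*$ be its maximum on $[0,\tau]$. The Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give
\[
\E(\Sigma^*)^p\le C(1+\E\tau^p)+C\big(\E(\Sigma^*)^p\big)^{1/2}(\E\tau^p)^{1/2}.
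\]
We apply this first with $\Sigma$ stopped at a high level, and then let the level increase. It follows that $\E(\Sigma^*)^p<\infty$.

Let $y=(X_k(\tau),\ldots,X_N(\tau))$ and $\nu'=\theta(m-2k+2)$. Then $0<\Pi(y)^{\nu'}\le(\Sigma^*)^p$. By Lemmas~\ref{lem:signed} and~\ref{lem:killed}, there is a constant $C'>0$ such that
\[
t^p\,\PP(T_k-\tau>t)=C'\,\E\Big[\Pi(y)^{\nu'}H\Big(\frac y{2t}\Big)\Big],
\]
where $H$ is taken with $N-k+1$ variables and $\nu'$ in place of $\nu$. By dominated convergence, this tends to $c_k(x)=C'\,\E\,\Pi(y)^{\nu'}\in(0,\infty)$. Finally, for $0<\varepsilon<1$,
\[
\PP(T_k-\tau>t)\le\PP(T_k>t)\le\PP\big(T_k-\tau>(1-\varepsilon)t\big)+\PP(\tau>\varepsilon t).
\]
Multiply by $t^p$, let $t\to\infty$, and then let $\varepsilon\downarrow0$.
\end{proof}

\section{Comparison and the Airy limit}\label{sec:coupling}

\subsection{Comparison of schedules}

We place the signed system between two removal systems with integer values of $m$. The proof uses the monotonicity of the pair interaction, as in \cite[Lemma~3]{LMS}. The additional point is that the two systems may contain different numbers of particles.

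\begin{lemma}[Ordering of removal times]\label{lem:comparison}
Let $Y$ and $Y'$ have schedules $(\delta_j)$ and $(\delta'_j)$, the same initial state and the same Brownian motion. Let $k\le N$, and suppose that
\begin{equation}\label{eq:schedule-order}
\delta_j\le\delta'_l+j-l,\qquad 0\le l\le j<k .
\end{equation}
Then $\rho_j\le\rho'_j$ almost surely for all $j\le k$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that $\rho_j\le\rho'_j$ and that, on $\{\rho_j<\infty\}$, $Y_i(\rho_j)\le Y'_i(\rho_j)$ for all $i>j$. This is clear for $j=0$. Assume it for some $j<k$. If $\rho_j=\infty$ there is nothing to prove. Otherwise consider the interval $[\rho_j,\rho_{j+1}\wedge\rho'_{j+1})$.

At a time in this interval, $Y'$ has lost $l\le j$ particles. For $i>j$, the interaction of $Y'_i$ with each of $Y'_{l+1},\ldots,Y'_j$ is at least $1$. By \eqref{eq:schedule-order}, the particles $(Y'_i)_{i>j}$ satisfy the same equations as $(Y_i)_{i>j}$, with an additional nonnegative drift.

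Put $D_i=Y_i-Y'_i$ and $s_i=\mathbf 1_{\{D_i>0\}}$. Since $d\langle D_i\rangle\le4|D_i|\,dt$, the local time of $D_i$ at zero vanishes. The function $\Psi(u,v)=(u+v)/(u-v)$, $u>v>0$, decreases in $u$ and increases in $v$. In Tanaka's formula for $\sum_{i>j}D_i^+$, a pair $j<h<i$ therefore contributes
\[
\kappa(s_i-s_h)\big(\Psi(Y_i,Y_h)-\Psi(Y'_i,Y'_h)\big)\le0
\]
at almost every time. The additional drift also contributes a nonpositive term. So the sum is a nonnegative local supermartingale started from zero, and it vanishes on the interval and at its endpoint.

If $\rho'_{j+1}<\rho_{j+1}$, then $0<Y_{j+1}\le Y'_{j+1}=0$ at time $\rho'_{j+1}$, which is impossible. This completes the induction.
\end{proof}

\subsection{Proofs of the coupling and the limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
For an integer $L\ge1$, let $\sigma^{L}_j$ be the removal times for the constant schedule $\delta+m-L$, started from $x$ and driven by $B$. By Theorem~\ref{thm:wishart}, the points $1/(2\sigma_j^L)$, $j\le\min(N,L)$, have law $\W_{N,L}(x)$. Define $w_j=1/(2\sigma_j^M)$.

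Let $k\le N$ and $2k<N-\delta$. Then $k\le K$, and $M\ge2k$ because $m>2k-1$. By Lemma~\ref{lem:signed}, $T_k$ is the $k$-th removal time for the schedule $\delta+j$. The constant schedule for $L=M$ is at most $\delta$. The one for $L=M-k$ is at least $\delta+k-1$. Two applications of Lemma~\ref{lem:comparison} give
\[
\sigma_k^M\le T_k\le\sigma_k^{M-k}<\infty .
\]
The first inequality says that $2w_kT_k\ge1$.

For $L\ge k$, the variable $\log\sigma_k^L$ is integrable, since \eqref{eq:shift} bounds the density \eqref{eq:wishart} by a multiple of a Laguerre density. Its mean depends only on its law. We can thus use the coupling of Lemma~\ref{lem:corner} for each difference in
\[
\E\log\frac{T_k}{\sigma_k^M}\le\sum_{L=M-k+1}^M\big(\E\log\sigma_k^{L-1}-\E\log\sigma_k^{L}\big)
\le\sum_{L=M-k+1}^M\frac k{L-k-2/\kappa}.
\]
Each denominator is at least $m-2k+1-2/\kappa=N-\delta-2k>0$. This proves the bound.
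\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:airy}]
Let $w$ be given by Theorem~\ref{thm:coupling}, and put $\lambda_j=w_j/\theta$. Since $x=\one$, the density of $\lambda$ is proportional to
\[
\Delta(\lambda)^\kappa\prod_{j=1}^r\lambda_j^{\frac\kappa2(r^*-r+1)-1}e^{-\kappa\lambda_j/2},\qquad r=\min(N,M),\quad r^*=\max(N,M).
\]
For this ensemble, Ram\'irez, Rider and Vir\'ag \cite[Theorem~1.4]{RRV} proved that, as $r\to\infty$,
\[
\frac{(NM)^{1/6}}{(\sqrt N+\sqrt M)^{4/3}}\Big((\sqrt N+\sqrt M)^2-\lambda_j\Big)_{j=1}^k\ \Longrightarrow\ (\Lambda_0,\ldots,\Lambda_{k-1}).
\]
In particular, $\lambda_j/(\sqrt N+\sqrt M)^2\to1$ in probability. Since $M=N-\delta_N+O(1)$ and $M/N\to c$, it follows that
\[
c^{1/6}(1+\sqrt c)^{2/3}N^{2/3}\Big(\frac{(\sqrt N+\sqrt{N-\delta_N})^2}{\lambda_j}-1\Big)_{j=1}^k
\]
has the same limit. By Theorem~\ref{thm:coupling}, $N^{2/3}\log(\kappa\lambda_jT_j)\to0$ in $L^1$ for each $j\le k$. We may therefore replace $1/\lambda_j$ by $\kappa T_j$.
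\end{proof}

\end{document}
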